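\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Num}[Thm]{}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\renewcommand{\SS}{\mathbb S}
\newcommand{\RP}{\mathbb R\mathrm P}
\renewcommand{\P}{\mathcal P}
\renewcommand{\L}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\stars}{\begin{center}${*}\qquad{*}\qquad{*}$\end{center}}

\begin{document}
\title{The Topological Parameters of Compact Quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to one pair, the topological parameters of finite
dimensional compact connected generalized quadrangles (buildings of type
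$C_2$). They are the multiplicities of isoparametric hypersurfaces with
four distinct principal curvatures, with the single possible exception of
$\{8,11\}$. No group action and no differentiable structure is assumed.
\end{abstract}
\maketitle

\section*{Introduction}

The first question about a class of generalized polygons is which
parameters occur. By results of Knarr \cite{Kn} and Kramer \cite{Kr94}, a
compact connected polygon of finite dimension is a projective plane, a
quadrangle or a hexagon, and its point rows and line pencils are homotopy
spheres. Their dimensions $m$ and $n$ are the \emph{topological parameters}.
For planes and hexagons one has $m=n\leq 8$. For quadrangles there are
infinitely many possibilities. Passing to the dual quadrangle, we may always
assume that $m\leq n$. Put
\[
\phi(k)=|\{i\mid 1\leq i\leq k,\ i\equiv 0,1,2,4\pmod 8\}|.
\]
Whenever $2^{\phi(m-1)}$ divides $m+n+1$, there is an isoparametric
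hypersurface of Clifford type with multiplicities $(m,n)$, by
Ferus-Karcher-M\"unzner \cite{FKM}. Thorbergsson \cite{Tho} showed that it
carries a compact quadrangle with these parameters. The Moufang quadrangles
of $\mathrm{Sp}_4(\CC)$ and $\mathrm{SO}^*(10)$ contribute the pairs $(2,2)$
and $(4,5)$.

For isoparametric hypersurfaces there are no further multiplicities. This
was proved by Stolz \cite{Stolz}, after work of M\"unzner \cite{Mu}, Abresch
\cite{Ab}, Tang \cite{Tang} and Fang \cite{Fang}. Kramer's memoir \cite{Kr02}
develops compact quadrangles and isoparametric hypersurfaces side by side,
and compares them under a transitivity assumption. Without a group, much less
is known on the side of the quadrangles. M\"unzner's argument shows that
$m=1$, or $m=n\in\{2,4\}$, or $m+n$ is odd. The strongest further restriction
known to us is due to Markert \cite{Mar}, see \cite[Ch.~7]{Kr02}: if
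$2\leq m<n$, then
\[
2^{\phi(k)}\text{ divides }m+n+1,\qquad\text{where }k=\min\{n-m,m-1\}.
\]
This is sharp for $n\geq 2m-1$. But it allows all pairs $(m,m+1)$, and
infinitely many pairs $(m,m+k)$ for every other odd $k$. It says nothing
about $(4,4)$.
\stars
In this paper we reduce the undecided pairs to a single one.

\medskip\noindent\textbf{Theorem}
{\em Let $\mathfrak G$ be a finite dimensional compact connected quadrangle
with topological parameters $m\leq n$. Then
\[
2^{\phi(m-1)}\text{ divides }m+n+1,
\]
or $(m,n)$ is one of the pairs $(2,2)$, $(4,5)$, $(8,11)$.}

\medskip\noindent
All of these pairs occur, except possibly $(8,11)$. We have not been able to
decide whether an $(8,11)$-quadrangle exists. In the range not settled by
Markert, the result reads as follows.

\medskip\noindent\textbf{Corollary}
{\em If $m\leq n<2m-1$, then $(m,n)$ is one of the pairs $(2,2)$, $(3,4)$,
$(4,5)$, $(6,9)$, $(7,8)$, $(8,11)$.}
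\stars
The known proofs for hypersurfaces use the normal vector bundles of the
focal manifolds. A quadrangle has only spherical fibrations, and its
point rows are not even known to be manifolds. We use the incidence
geometry instead. The space of pairs of opposite points is homotopy
equivalent to the point space, and it carries a free involution. The same
holds for lines and for flags. We obtain two spherical fibrations over
$\RP^{m-1}$, with stable classes $\alpha$ and $\beta$.

Put $l=m+n+1$, and let $\lambda$ be the canonical line bundle. The
coordinatization of a big Schubert cell shows that
\[
\alpha=\beta=l\lambda.
\]
On the other hand, the double mapping cylinder over the flag space is a
homotopy sphere. Comparing its top cell with the cells of the point and the
line space, we find that
\[
2\alpha+2\beta=2l\lambda.
\]
Hence $2l\lambda=0$. By a theorem of Adams, this is the divisibility we
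want, up to a factor $2$. A third construction recovers this factor for
$n\geq 2m-1$. Seven pairs remain, and we exclude five of them.

Our involution replaces the antipodal map of the ambient sphere, which
Abresch \cite{Ab} brought into the subject. The computation with
Stiefel-Whitney classes in \ref{SW} is modeled on his. The use of
$K$-theory in this problem goes back to Tang and Fang, and the use of stable
homotopy theory to Stolz. Proposition \ref{Stable} contains Markert's
theorem, with a different proof; we do not rely on \cite{Mar} or \cite{Stolz}.

Section 1 provides the homotopy theory. The two relations above are proved in
Sections 2 and 3. Sections 4 and 5 deal with the missing factor $2$, and the
results are put together in Section 6.

\section{Spherical fibrations}

This section is independent of the geometry. For fibrewise homotopy theory
we refer to Crabb-James \cite{CJ}, May-Sigurdsson \cite{MS} and Dold
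\cite{Dold}.

\begin{Num}\textsc{Conventions.}
Put $\Gamma=\ZZ/2$. A free $\Gamma$-space determines a real line bundle
$\lambda$ on its orbit space, and we put $t=w_1(\lambda)$. Spheres carry the
antipodal action, unless stated otherwise.

Let $B$ be homotopy equivalent to a connected finite complex. We denote by
$\Sph(B)$ the group of stable fibre homotopy classes of spherical fibrations
over $B$. The sum is the fibrewise join, and trivial fibrations of any
dimension represent $0$. For fibrations with a section, the sum is also
given by the fibrewise smash product. A vector bundle stands for its sphere
bundle.
\end{Num}

\begin{Thm}[Adams \cite{Ad62,AdJ}]\label{Adams}
The group $\widetilde{KO}(\RP^k)$ is cyclic of order $2^{\phi(k)}$,
generated by $\lambda-1$. The order of $\lambda$ in $\Sph(\RP^k)$ is also
$2^{\phi(k)}$.
\end{Thm}

The next fact is well known.

\begin{Lem}\label{Free}
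Let $X\simeq\SS^d$ be an ENR with a free $\Gamma$-action, $d\geq2$. Then $X$
is $\Gamma$-homotopy equivalent to $\SS^d$.
\end{Lem}

\begin{proof}
The cohomology of $X/\Gamma$ vanishes in high degrees, so the Euler class of
the Borel fibration of $X$ is non-zero mod $2$. Thus $\Gamma$ acts on $H_d(X)$
by $(-1)^{d+1}$, and every $\Gamma$-map $\SS^d\to X$ has odd degree. Such a map
exists. Altering it on the two top cells, we can change its degree by any
even number.
\end{proof}

\begin{Num}\textsc{Norms.}\label{Norms}
Let $\pi:\tilde B\to B$ be a double covering, and let $U$ be a spherical
fibration with a section over $\tilde B$. Its \emph{norm} $N(U)$ is the
fibration over $B$ whose fibre over $\{b,b'\}$ is $U_b\wedge U_{b'}$. The
norm respects smash products and pointed fibre homotopy equivalences. If $U$
is the fibrewise one-point compactification of a vector bundle $\eta$, then
$N(U)$ is that of $\pi_*\eta$. In particular, $N(U)=d\lambda$ in $\Sph(B)$ if
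$U$ is trivial with fibre $\SS^d$. If we use joins instead of smash products,
then a trivial $\SS^d$-fibration yields $(d+1)\lambda$.
\end{Num}

Put $\Conf(X)=\{(x,y)\in X\times X\mid x\neq y\}$. The group $\Gamma$ acts on
$\Conf(X)$ and on the join $X*X$ by interchanging the factors. For a bundle
$\Sigma\to B$ with fibre $X$ we form these two spaces fibrewise and twist
them with the double covering $\tilde B$. The resulting bundles over $B$ are
denoted by $\Conf(\Sigma)_\lambda$ and $(\Sigma*\Sigma)_\lambda$.

\begin{Lem}\label{Join}
Let $\Sigma$ be a locally trivial bundle over a finite complex $B$. Suppose
that the fibre $X\simeq\SS^d$ is a compact ENR homology $d$-manifold,
$d\geq2$, and that both projections $\Conf(X)\to X$ are homotopy
equivalences. Then
\[
\Sigma+\Conf(\Sigma)_\lambda=(\Sigma*\Sigma)_\lambda\quad\text{in }\Sph(B).
\]
If the pull-back of $\Sigma$ to $\tilde B$ is fibre homotopy trivial, then
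the right-hand side is $(d+1)\lambda$.
\end{Lem}

\begin{proof}
Put $J=(\Sigma*\Sigma)_\lambda$. The midpoints $\frac12x+\frac12x$ form a
subbundle $\Delta\subseteq J$ which is isomorphic to $\Sigma$. A fibre of
$J\setminus\Delta$ is a homotopy pushout of $X\leftarrow\Conf(X)\to X$. Hence
the inclusion $\Conf(\Sigma)_\lambda\to J\setminus\Delta$ at level $\frac12$
is a fibre homotopy equivalence.

Since $\Sigma$ is a fibrewise ANR, there is a fibrewise retraction $r$ of a
neighborhood of $\Delta$ onto $\Delta$. Choose $\tau:J\to[0,1]$ with support
in this neighborhood and with $\tau=1$ near $\Delta$. Consider the fibrewise map
\[
J\to\Delta*(J\setminus\Delta),\qquad z\mapsto\tau(z)r(z)+(1-\tau(z))z.
\]
We compute its degree in one fibre. Let $a\in H^d(\Delta)$ and
$b\in H^d(J\setminus\Delta)$ be generators. The generator of the join pulls
back to the image of $r^*a\smile\delta b\in H^{2d+1}(J,J\setminus\Delta)$.
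Under the duality isomorphism
$H^{i}(J,J\setminus\Delta)\cong H_{2d+1-i}(\Delta)$, the generator $\delta b$
corresponds to $\pm[\Delta]$. So the product corresponds to
$\pm a\frown[\Delta]$, which generates $H_0(\Delta)$. Thus the degree is
$\pm1$, and the map is a fibre homotopy equivalence. The last claim follows
from \ref{Norms}.
\end{proof}

\begin{Num}\textsc{Sparse spectra.}
Fix $m\geq2$ and a connected finite complex $B$ with $\dim B<m$. We call a
fibrewise spectrum $X$ over $B$ \emph{sparse} if its fibre is a finite
spectrum whose non-zero homology groups are infinite cyclic, and if the
degrees of any two of these groups differ by at least $m$. We call these the
\emph{degrees} of $X$. Here and in the next lemma, (co)homology refers to the
fibres.
\end{Num}

\begin{Lem}\label{Cells}
To each degree $d$ of a sparse spectrum $X$ one can assign a class
$X[d]\in\Sph(B)$, with the following properties.
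\begin{enumerate}
\item If $X$ is a stable spherical fibration, then $X[d]$ is its class.
Suspending $X$ shifts the degrees and does not change the classes.
\item If a fibrewise map $X\to Z$ of sparse spectra induces an isomorphism on
$H_d$, then $X[d]=Z[d]$.
\item Let $X\to Y\wedge Z$ be a fibrewise map, with $X,Y,Z$ sparse. If the
product of generators of $H^c(Y)$ and $H^e(Z)$ pulls back to a generator of
$H^{c+e}(X)$, then $X[c+e]=Y[c]+Z[e]$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $W$ be a fibrewise spectrum with finite fibres, whose only non-zero
homology group below degree $d+m$ is $H_d\cong\ZZ$. A \emph{bottom cell} of
$W$ is a stable spherical fibration $S$ with a fibrewise map $S\to W$ which
is an isomorphism on $H_d$. The bottom cells of a single fibre $W_b$ are
classified by the homotopy quotient of the space of maps $\SS^d\to W_b$ of
degree $\pm1$ by the self-equivalences of $\SS^d$. This space is
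$(m-1)$-connected, because $W_b/\SS^d$ is $(d+m-1)$-connected. Since
$\dim B<m$, a bottom cell of $W$ exists, and it is unique up to equivalence.

If $X$ is sparse, we take its bottom cell, pass to the cofibre, and repeat.
This yields a filtration of $X$ by fibrewise spectra $X_{\leq d}$. Let $X[d]$
be the class of the spherical fibration $X_{\leq d}/X_{<d}$. Then (1) is clear.

For (3) put $d=c+e$ and $W=(Y/Y_{<c})\wedge(Z/Z_{<e})$. The bottom cell of $W$
has class $Y[c]+Z[e]$. The fibres of $X_{<d}$ have cells only in dimensions at
most $d-m$, the fibres of $W$ are $(d-1)$-connected, and $\dim B<m$. Hence
every fibrewise map $X_{<d}\to W$ is null-homotopic. Therefore
$X_{\leq d}\to W$ factors through $X_{\leq d}/X_{<d}$. By assumption, this
exhibits $X_{\leq d}/X_{<d}$ as a bottom cell of $W$, and (3) follows.
Finally, (2) is the special case where $Y$ is the trivial sphere spectrum.
\end{proof}

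\section{Opposition in compact quadrangles}

\emph{In Sections 2--5, $\mathfrak G=(\P,\L,\F)$ is a finite dimensional
compact connected quadrangle whose point rows have dimension $m$ and whose
line pencils have dimension $n$. We assume that $2\leq m\leq n$, and we put
$l=m+n+1$.}

We identify a line $\ell$ with its point row, and we write $\L_p$ for the
pencil of lines through $p$. Rows and pencils are called \emph{panels}.

\begin{Num}\textsc{The topology of a compact quadrangle.}\label{Top}
We use the following results of Grundh\"ofer-Knarr \cite{GK}, Knarr \cite{Kn}
and Kramer \cite[Ch.~2, 3]{Kr94}; see also \cite[Ch.~7]{Kr02}.
\begin{enumerate}
\item The spaces $\P$, $\L$, $\F$ and all panels are compact ENR homology
manifolds. The rows are homotopy equivalent to $\SS^m$ and the pencils to
$\SS^n$. A panel with one element removed is contractible.
\item The projections $\F\to\P$ and $\F\to\L$ are locally trivial bundles. For
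$(p,\ell)\in\F$, the punctured panels $\ell\setminus\{p\}$ and
$\L_p\setminus\{\ell\}$ form locally trivial bundles over $\F$.
(Perspectivities trivialize the panels, and the translations of the
coordinatizing right loop move the puncture to a fixed position.)
\item The space $\P$ is $(m-1)$-connected. Its homology is $\ZZ$ in the degrees
$0$, $m$, $m+n$, $2m+n$ and vanishes otherwise. A point row generates
$H_m(\P)$. The same holds for $\L$, with $m$ and $n$ interchanged.
\item The double mapping cylinder of $\P\leftarrow\F\to\L$ is homotopy
equivalent to $\SS^{2l-1}$.
\end{enumerate}
By (1) and (2), both projections $\Conf(X)\to X$ are homotopy equivalences
if $X$ is a panel. So Lemmas \ref{Free} and \ref{Join} apply to $\Conf(X)$ and
to bundles of panels.
\end{Num}

\begin{Num}\textsc{Opposite pairs.}\label{Opp}
Two points are \emph{opposite} if they are not collinear, and two lines are
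opposite if they do not meet. Two flags are opposite if both their points and
their lines are opposite. Let $\hat\P$, $\hat\L$, $\hat\F$ be the spaces of
ordered pairs of opposite points, lines and flags. The group $\Gamma$ acts
freely on them by interchanging the entries. We denote the orbit spaces by
$\bar\P$, $\bar\L$, $\bar\F$.

The projections onto the first entry
\[
\hat\P\to\P,\qquad\hat\L\to\L,\qquad\hat\F\to\F
\]
are homotopy equivalences. Indeed, an element opposite to a given one is the
end of a unique non-stammering chain which starts with a given flag. So each
of these maps is, locally over the base, an iterated bundle of punctured panels.

For $(h,k)\in\hat\L$, let $\Sigma(h,k)$ be the set of all lines which meet $h$
and $k$. It is homeomorphic to $h$ via $g\mapsto g\cap h$. As
$\Sigma(h,k)=\Sigma(k,h)$, these sets form a bundle $\Sigma$ over $\bar\L$.
The points $g\cap h$ and $g'\cap k$ are opposite if and only if $g\neq g'$.
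Therefore
\begin{equation}\label{ConfEq}
(\bar\F\to\bar\L)=\Conf(\Sigma)_\lambda .
\end{equation}
This is a fibration with fibre $\SS^m$, up to homotopy. Its fibre generates
$H_m(\hat\P)$, by \ref{Top}(3). Dually, $\bar\F\to\bar\P$ is a fibration with
fibre $\SS^n$.

Since $\hat\L$ and $\hat\P$ are $(m-1)$-connected, there exist $\Gamma$-maps
$\SS^{m-1}\to\hat\L$ and $\SS^{m-1}\to\hat\P$, unique up to $\Gamma$-homotopy.
We pull back $\bar\F\to\bar\L$ and $\bar\F\to\bar\P$ along these maps and
obtain well-defined classes
\[
\alpha,\beta\in\Sph(\RP^{m-1}),
\]
respectively.
\end{Num}

Fix a line $\ell$ and put $C=\Conf(\ell)$. By \ref{Free}, we may identify
$\bar C=C/\Gamma$ with $\RP^m$, up to homotopy. Let $U$ be the bundle over $C$
whose fibre over $(p,q)$ is $\L_p$, with base point $\ell$.

\begin{Lem}\label{BigCell}
There is a $\Gamma$-map $j:C\to\hat\L$ such that $j^*\Sigma=-N(U)$ in
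$\Sph(\bar C)$.
\end{Lem}

\begin{proof}
Let $D$ be the space of all $(p,q,h,k)$ with $(p,q)\in C$,
$h\in\L_p\setminus\{\ell\}$ and $k\in\L_q\setminus\{\ell\}$. There are no
triangles, so $h$ and $k$ are opposite. Moreover $\ell\in\Sigma(h,k)$. Let
$Z\to D$ be the bundle with fibres $\Sigma(h,k)\setminus\{\ell\}$. It is
locally trivial by \ref{Top}(2). The group $\Gamma$ acts on $D$ and $Z$ by
interchanging $p$ with $q$ and $h$ with $k$. We denote the orbit spaces by
$\bar D$ and $\bar Z$.

Let $O$ be the set of all lines opposite $\ell$. For $g\in O$ there is a
unique line $h$ through $p$ and a unique line $k$ through $q$ which meet $g$.
Conversely, every line in $\Sigma(h,k)\setminus\{\ell\}$ is opposite $\ell$.
Hence $(p,q,g)\mapsto(p,q,h,k,g)$ is a homeomorphism $C\times O\to Z$. It is
equivariant for the trivial action on $O$, so
\[
\bar C\times O\cong\bar Z\quad\text{over }\bar C.
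\]
The bundle $\bar D\to\bar C$ has contractible fibres. Thus it has a section
$s$, and $s$ is a homotopy inverse of the projection. The last two entries of
$s$ define $j$. By the homotopy invariance of bundles, $\bar Z\to\bar D$ is
isomorphic to the pull-back of $s^*\bar Z$. Therefore
\[
\bar C\times O\cong\bar D\times_{\bar C}s^*\bar Z\quad\text{over }\bar C.
\]
Now we pass to the fibrewise one-point compactifications. The left-hand side
becomes a trivial bundle, and the right-hand side becomes the fibrewise smash
product of $N(U)$ and $j^*\Sigma$.
\end{proof}

\begin{Prop}\label{Alpha}
We have $\alpha=\beta=l\lambda$ in $\Sph(\RP^{m-1})$.
\end{Prop}

\begin{proof}
We restrict to $\RP^{m-1}\subseteq\bar C$. The maps $\SS^{m-1}\to C$ and
$\SS^{m-1}\to\hat\L$ are null-homotopic, so $U$ and $\Sigma$ become trivial
over $\SS^{m-1}$. By \ref{Norms} and \ref{BigCell}, the class of $j^*\Sigma$ on
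$\RP^{m-1}$ is $-n\lambda$. Now \eqref{ConfEq} and \ref{Join} give
\[
\alpha=(m+1)\lambda+n\lambda=l\lambda.
\]
Lemma \ref{BigCell} does not use the inequality $m\leq n$, so we may apply it
to the dual quadrangle. The maps $\SS^{m-1}\to\Conf(\L_p)$ and
$\SS^{m-1}\to\hat\P$ are null-homotopic as well. The same computation gives
$\beta=(n+1)\lambda+m\lambda$.
\end{proof}

\section{The double mapping cylinder}

Now we compute $2\alpha+2\beta$ in a second way. Let $\hat M$ be the double
mapping cylinder of $\hat\P\leftarrow\hat\F\to\hat\L$. This is a free
$\Gamma$-space and an ENR. By \ref{Top}(4), \ref{Opp} and \ref{Free}, it is
$\Gamma$-homotopy equivalent to $\SS^{2l-1}$.

Put $B=\RP^{m-1}$. A $\Gamma$-space $X$ yields a bundle
$\SS^{m-1}\times_\Gamma X\to B$. We add a disjoint base point to each fibre and
take the fibrewise suspension spectrum. For $X=\hat\P,\hat\L,\hat\F,\hat M$ we
denote the result by $P,L,F,M$. Let $T_L$ and $T_P$ be the fibrewise cofibres
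of $F\to L$ and $F\to P$. Their fibres are the Thom spectra of the spherical
fibrations $\hat\F\to\hat\L$ and $\hat\F\to\hat\P$. Since $m\leq n$, the
following spectra are sparse.
\[
\begin{array}{c|l}
&\text{degrees}\\ \hline
P&0,\ m,\ m+n,\ 2m+n\\
L&0,\ n,\ m+n,\ m+2n\\
T_L&m+1,\ m+n+1,\ 2m+n+1,\ 2l-1\\
T_P&n+1,\ m+n+1,\ m+2n+1,\ 2l-1\\
M&0,\ 2l-1
\end{array}
\]

\begin{Prop}\label{Half}
In $\Sph(\RP^{m-1})$ we have $P[m]=\alpha$ and $2\alpha+2\beta=2l\lambda$.
\end{Prop}

\begin{proof}
We use Lemma \ref{Cells} throughout. The $\Gamma$-map $\SS^{m-1}\to\hat\L$ is a
section of $\SS^{m-1}\times_\Gamma\hat\L\to B$. The part of $T_L$ over this
section is a bottom cell of $T_L$, and its class is $\alpha$. The same argument
applies to $T_P$, so
\[
T_L[m+1]=\alpha,\qquad T_P[n+1]=\beta.
\]
The Thom diagonals $T_L\to T_L\wedge L$ and $T_P\to T_P\wedge P$ and the Thom
isomorphism show that
\[
T_L[m+1+e]=\alpha+L[e],\qquad T_P[n+1+d]=\beta+P[d],
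\]
for all degrees $e$ of $L$ and $d$ of $P$.

By excision there are fibrewise cofibre sequences
\[
P\to M\to T_L\to\SS^1\wedge P,\qquad L\to M\to T_P\to\SS^1\wedge L.
\]
The fibre of $M$ has homology only in the degrees $0$ and $2l-1$. The two
connecting maps therefore give
\begin{gather*}
P[m]=T_L[m+1]=\alpha,\qquad L[n]=T_P[n+1]=\beta,\\
P[m+n]=T_L[m+n+1]=\alpha+L[n]=\alpha+\beta.
\end{gather*}
By Poincar\'e duality, the product of generators of $H^m(\P)$ and $H^{m+n}(\P)$
generates $H^{2m+n}(\P)$. So the diagonal $P\to P\wedge P$ gives
\[
P[2m+n]=P[m]+P[m+n]=2\alpha+\beta.
\]
Finally, $M\to T_P$ is an isomorphism on $H_{2l-1}$, whence
\[
M[2l-1]=T_P[2l-1]=\beta+P[2m+n]=2\alpha+2\beta.
\]
But $\SS^{m-1}\times_\Gamma\hat M$ is equivalent to the sphere bundle of
$2l\lambda$, so $M[2l-1]=2l\lambda$.
\end{proof}

\begin{Cor}\label{HalfCor}
The number $2^{\phi(m-1)}$ divides $2l$. In particular, $m+n$ is odd if $m\geq3$.
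\end{Cor}

\begin{proof}
By \ref{Alpha} and \ref{Half} we have $4l\lambda=2l\lambda$ on $\RP^{m-1}$. Now
apply \ref{Adams}.
\end{proof}

This excludes already the pair $(4,4)$, and all pairs with $m\geq13$ and
$n<2m-1$.

\section{The pencils along a point row}

In this section we assume that $m<n$. We show that $\alpha$ vanishes on a
certain skeleton.

\begin{Num}\textsc{The space $Y$.}\label{SpaceY}
Fix a line $\ell$ and put
\[
Y=\{(y,h,k)\mid y\in\ell,\ (h,k)\in\Conf(\L_y)\}.
\]
The group $\Gamma$ acts freely on $Y$ by interchanging $h$ and $k$, and it acts
trivially on $\ell$. Up to homotopy, $\bar Y=Y/\Gamma$ is the total space of an
$\SS^n$-fibration
\begin{equation}\label{YFib}
\bar Y\to\ell\times\RP^\infty.
\end{equation}
By \ref{Free}, its restriction to $\{y\}\times\RP^\infty$ is the sphere bundle
of $(n+1)\lambda$. Also, $\bar Y\to\ell$ is a bundle whose fibre is homotopy
equivalent to $\RP^n$.

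A point of $h\setminus\{y\}$ is opposite to every point of $k\setminus\{y\}$.
Punctured rows are contractible, so we can choose two such points continuously
and equivariantly. This yields a $\Gamma$-map
\[
f:Y\to\hat\P.
\]
We claim that $f$ is an isomorphism on $H_m$. As $n>m$, the projection
$Y\to\ell$ is an isomorphism on $H_m$. It has a section of the form
$y\mapsto(y,\ell,k(y))$, since punctured pencils are contractible. Along this
section, the first entry of $f$ is a map $\ell\to\ell$ without fixed points.
Such a map is a homotopy equivalence, because both projections
$\Conf(\ell)\to\ell$ are. The claim follows from \ref{Top}(3).
\end{Num}

\begin{Lem}\label{Section}
The fibration \eqref{YFib} has a section over $\ell\times\RP^{n-m}$. If $m$ is
odd and $n$ is even, then it has a section over $\ell\times\RP^{n-m+1}$.
\end{Lem}

\begin{proof}
The first base is homotopy equivalent to a complex of dimension $n$, so there
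is no obstruction. In the second case put $k=n-m+1$. The only obstruction is
the Euler class, which lies in
\[
H^{n+1}(\SS^m\times\RP^k;\ZZ^w)\cong H^k(\RP^k;\ZZ^w).
\]
The coefficients are twisted by $w=(n+1)t=t$. Since $k$ is even, they are the
orientation sheaf of $\RP^k$, and the group is infinite cyclic. The Thom class
has odd degree $n+1$, so twice its square is zero. Hence twice the Euler class
is zero, and the Euler class vanishes.
\end{proof}

\begin{Prop}\label{Stable}
Suppose that $k\leq m-1$ and $k\leq n-m$. Then $2^{\phi(k)}$ divides $l$. If $m$
is odd and $n$ is even, it suffices that $k\leq m-1$ and $k\leq n-m+1$.
\end{Prop}

\begin{proof}
A section over $\ell\times\RP^k$ is a $\Gamma$-map $\ell\times\SS^k\to Y$ over
$\ell$. Composing it with $f$, we obtain a fibrewise map
\[
\ell\times\RP^k\to\SS^k\times_\Gamma\hat\P
\]
over $\RP^k$ which is an isomorphism on $H_m$ of the fibres. The source is a
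trivial bundle, so $P[m]$ vanishes on $\RP^k$ by \ref{Cells}. But
$P[m]=\alpha=l\lambda$ by \ref{Half} and \ref{Alpha}. Now apply \ref{Adams}.
\end{proof}

\begin{Prop}\label{SW}
If $m$ is odd and $n$ is even, then $(1+t)^l=1$ in $H^*(\RP^{m-1};\FF_2)$.
\end{Prop}

\begin{proof}
We use coefficients in $\FF_2$. Let $x$ generate $H^m(\ell)$. The Euler class
of \eqref{YFib} is $t^{n+1}+cxt^{n-m+1}$ for some $c\in\FF_2$, and $c=0$ by
\ref{Section}. The Gysin sequence gives
\[
H^*(\bar Y)=\FF_2[t,x]/(t^{n+1},x^2).
\]
In particular $t^{m+1}\neq0$ in $\bar Y$, and hence in $\bar\P$. So the
generator of $H^m(\hat\P)$ survives in the Leray-Serre spectral sequence of
$\hat\P\to\bar\P\to\RP^\infty$, and it extends to a class $v\in H^m(\bar\P)$.
Below degree $m+n$, the classes $t^i$ and $t^iv$ span $H^*(\bar\P)$. Thus
\[
\Sq^iv=a_it^iv+b_it^{m+i}\qquad(0<i<m),
\]
with $a_i,b_i\in\FF_2$. We have $f^*v=x+\varepsilon t^m$ for some
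$\varepsilon\in\FF_2$, and $\Sq^ix=0$. Comparing the coefficients of $t^ix$ in
$H^*(\bar Y)$, we see that $a_i=0$.

Let $S\to\RP^{m-1}$ be the pull-back of $\bar\F\to\bar\L$ which defines
$\alpha$. We pull $v$ back along $S\to\bar\F\to\bar\P$. By \ref{Opp}, the
resulting class restricts to a generator on each fibre of $S$. So its
coboundary $\delta v$ is the Thom class. The coboundary kills classes from the
base, whence $\Sq^i\delta v=a_it^i\delta v=0$ for $0<i<m$. Thus the total
Stiefel-Whitney class of $\alpha=l\lambda$ is $1$.
\end{proof}

\section{The pair $(12,19)$}

One pair needs a separate argument. It follows the pattern of \ref{SW}, with
the Adams operation $\psi^3$ in place of the Steenrod squares.

We write $K=K^0$ for complex $K$-theory and put $\sigma=1-\lambda\otimes\CC$. Then
\[
R=K(\RP^\infty)=\ZZ\oplus\ZZ_2\sigma,\qquad\sigma^2=2\sigma,
\]
where $\ZZ_2$ is the ring of $2$-adic integers, and $K^1(\RP^\infty)=0$, see
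Atiyah \cite{At}. The operation $\psi^3$ acts trivially on $R$. Moreover
$K(\RP^{12})=R/(\sigma^7)$, and $\sigma$ has order $2^6$ in this ring
\cite{Ad62}. The standard Thom class of $2h\lambda=h(\lambda\otimes\CC)$ has
Euler class $\sigma^h$, and $\psi^3$ multiplies it by
\begin{equation}\label{Rho}
(3-\sigma)^h=3^h-\tfrac12(3^h-1)\sigma.
\end{equation}

\begin{Prop}\label{Twelve}
The case $(m,n)=(12,19)$ does not occur.
\end{Prop}

\begin{proof}
Assume otherwise. Let $S\to\RP^{12}$ be the pull-back of $\bar\F\to\bar\L$
along the map $j$ of \ref{BigCell}.

\emph{Step 1: $S=2h\lambda$ in $\Sph(\RP^{12})$, for some $h>0$ with
$h\equiv16\pmod{32}$.}
The map $j:\SS^{12}\to\hat\L$ is null-homotopic, since $\L$ is $18$-connected.
By \eqref{ConfEq}, \ref{Join} and \ref{BigCell} we have $S=13\lambda+N(U)$. The
stable stem $\pi_{11}^s\cong\ZZ/504$ is the image of the $J$-homomorphism
\cite{Toda,AdJ}. So $U$ is stably a vector bundle over $\SS^{12}$, and $N(U)$ is
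stably a vector bundle over $\RP^{12}$. By \ref{Adams}, $S$ is a multiple of
$\lambda$. Its restriction to $\RP^{11}$ is $\alpha=32\lambda$, and $\lambda$ has
order $64$ there.

\emph{Step 2: the $K$-theory of $\bar Y$.}
We have $K(\ell\times\RP^\infty)=R[u]/(u^2)$, with $\psi^3u=3^6u$. The fibration
\eqref{YFib} is orientable of rank $20$, and its base has no integral cohomology
in odd degrees. So it has a Thom class in $K$-theory. We choose one which
restricts to the standard Thom class of $20\lambda$. The Euler class is then
\[
E=\sigma^{10}+ue,
\]
with $e\in R$. It vanishes over $\ell\times\{*\}$, where the fibration has a
section, so $e\in\sigma R$. Moreover
$\psi^3E=((3-\sigma)^{10}+u\rho)E$ for some $\rho\in R$. We compare the
coefficients of $u$ and use that $(3-\sigma)\sigma=\sigma$. This gives
\[
(3^6-1)e=\rho\sigma^{10}\in2^9\ZZ_2\sigma.
\]
As $3^6-1=8\cdot91$, it follows that $e\in2^6\ZZ_2\sigma=\sigma^7R$.
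The Gysin sequence shows that $K(\bar Y)=R[u]/(u^2,E)$.

For a CW complex $X$ let $K'(X)$ be the $K$-group of its $25$-skeleton. It
injects into the $K$-group of the $24$-skeleton, so $K'$ is a homotopy functor.
By the Wang sequence of $\RP^{19}\to\bar Y\to\SS^{12}$, the even integral
cohomology of $\bar Y$ is generated by the leading terms of the classes
$\sigma^i$ and $u\sigma^i$. In the degrees $\geq20$ the classes $u\sigma^i$
suffice. Hence $K(\bar Y)\to K'(\bar Y)$ is onto, and its kernel is the ideal
generated by $u\sigma^7$. Since $e\in\sigma^7R$, we obtain
\begin{equation}\label{KY}
K'(\bar Y)=R/(\sigma^{10})\ \oplus\ u\cdot R/(\sigma^7).
\end{equation}

\emph{Step 3: the $K$-theory of $\bar\P$.}
By \ref{SpaceY}, $\Gamma$ acts trivially on $H^{12}(\hat\P)$. In total degrees
at most $30$, the integral Leray-Serre spectral sequence of
$\hat\P\to\bar\P\to\RP^\infty$ has only the rows $0$ and $12$, and all its terms
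have even degree. So $\bar\P$ has no odd cohomology in this range. Therefore
$K'(\bar\P)$ is generated as an $R$-module by $1$ and by a class $v$ of
filtration $12$ whose leading term restricts to a generator of
$H^{12}(\hat\P)$. We may write
\[
\psi^3v=rv+s,\qquad r,s\in R.
\]
Since $f$ is an isomorphism on $H_{12}$, we have $f^*v=au+b$, with $a,b\in R$ and
$a\equiv\pm1\pmod\sigma$. So $a$ is a unit. We pull the equation back to
$\bar Y$ and compare the coefficients of $u$ in \eqref{KY}. This gives
$3^6a\equiv ra$, that is,
\[
r\equiv3^6\pmod{\sigma^7}.
\]

\emph{Step 4.}
The space $S$ is homotopy equivalent to a complex of dimension $24$, so we can
pull $v$ back along $S\to\bar\F\to\bar\P$. The resulting class restricts to a
generator of $\tilde K(\SS^{12})$ on each fibre. Its coboundary is a Thom class
$\tau$ for the fibrewise suspension of $S$, which has rank $14$. The class $s$
comes from the base, and the Bott isomorphism contributes a factor $3$. Thus
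\[
\psi^3\tau=3r\tau=3^7\tau.
\]
By Step 1, the bundle $2h\lambda$ over $\RP^{12}$ has therefore a Thom class
which $\psi^3$ multiplies by $3^h$. Any two Thom classes differ by a unit of
$K(\RP^{12})$, and $\psi^3$ fixes this unit. So \eqref{Rho} shows that $2^6$
divides $\frac12(3^h-1)$. But $h$ is an odd multiple of $16$, so $3^h-1$ is an
odd multiple of $2^6$. This is a contradiction.
\end{proof}

\section{Summary}

We can now prove the result stated in the introduction.

\begin{Thm}\label{Main}
Let $\mathfrak G$ be a finite dimensional compact connected quadrangle with
topological parameters $m\leq n$. Then $2^{\phi(m-1)}$ divides $m+n+1$, or
$(m,n)$ is one of the pairs $(2,2)$, $(4,5)$, $(8,11)$.
\end{Thm}

\begin{proof}
For $m=1$ there is nothing to prove. If $m=2<n$, then we apply \ref{Stable} with
$k=1$. So let $m\geq3$, and suppose that $2^{\phi(m-1)}$ does not divide
$l=m+n+1$. By \ref{HalfCor}, $l$ is an odd multiple of
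\[
q=2^{\phi(m-1)-1},
\]
and $n-m$ is odd. By \ref{Stable} we have $n-m<m-1$. Thus
\[
2m+2\leq l\leq3m-1.
\]
For $13\leq m\leq20$ we have $q\geq64>3m-1$. If $m$ increases by $8$, then $q$ is
multiplied by $16$, so $q>3m-1$ for all $m\geq13$. For the other values of $m$,
the following table shows all odd multiples $l$ of $q$ in the given range.
\[
\begin{array}{c|cccccccccc}
m&3&4&5&6&7&8&9&10&11&12\\ \hline
q&2&2&4&4&4&4&8&16&32&32\\
l&-&10&12&-&20&20&24&-&32&32\\
n&-&5&6&-&12&11&14&-&20&19
\end{array}
\]
The pairs $(4,5)$ and $(8,11)$ appear in the statement. We exclude the other five.
\begin{description}
\item[\fbox{$(5,6)$, $(7,12)$, $(9,14)$}]
Modulo $2$, the polynomials $(1+t)^{12}$ and $(1+t)^{20}$ contain $t^4$, and
$(1+t)^{24}$ contains $t^8$. This contradicts \ref{SW}.
\item[\fbox{$(11,20)$}]
Here \ref{Stable} applies with $k=10$, but $2^{\phi(10)}=64$ does not divide $32$.
\item[\fbox{$(12,19)$}]
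This is \ref{Twelve}.\qedhere
\end{description}
\end{proof}

\begin{Cor}
Let $m,n\geq1$ and $\{m,n\}\neq\{8,11\}$. There exists a compact connected
quadrangle with topological parameters $(m,n)$ if and only if there exists an
isoparametric hypersurface with four distinct principal curvatures and
multiplicities $(m,n)$.
\end{Cor}

\begin{proof}
The pairs in \ref{Main} other than $(8,11)$ are the multiplicities of
hypersurfaces of Clifford type \cite{FKM}, or of the homogeneous hypersurfaces
with multiplicities $(2,2)$ and $(4,5)$. Conversely, every isoparametric
hypersurface with four distinct principal curvatures is the flag space of a
compact connected quadrangle, by Immervoll \cite{Im}.
\end{proof}

\begin{Cor}
If $m\leq n<2m-1$, then $(m,n)$ is one of the pairs $(2,2)$, $(3,4)$, $(4,5)$,
$(6,9)$, $(7,8)$, $(8,11)$. For each value of $n-m$ there are only finitely many
pairs of topological parameters.
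\end{Cor}

\begin{proof}
The interval $2m+1\leq l\leq3m-1$ contains a multiple of $2^{\phi(m-1)}$ only for
$m=3,6,7$, and then $l=8,16,16$, respectively. The second claim follows from the
first.
\end{proof}

The pair $(8,11)$ satisfies the conditions of \ref{HalfCor} and \ref{Stable}.
The method of Section 5 does not exclude it, because $3^4-1$ is divisible by too
high a power of $2$. A quadrangle with these parameters would not come from an
isoparametric hypersurface, by Stolz \cite{Stolz}. Nor would it have a point or
line transitive automorphism group. Indeed, by the classification in
\cite{Kr02}, a $1$-connected homogeneous space with the integral cohomology of
$\SS^8\times\SS^{19}$ or $\SS^{11}\times\SS^{19}$ is a product of homogeneous
spheres, and this forces a parameter to be $3$, see \cite[Ch.~7]{Kr02}. The
following problem remains open.

\begin{Num}\textsc{Conjecture.}
\emph{There is no compact connected quadrangle with topological parameters
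$(8,11)$.}
\end{Num}

\end{document}
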